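\documentclass[12pt]{article}

\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{theorem}
\usepackage[leqno]{amsmath}
\usepackage{indentfirst}

\newtheorem{thm}{Theorem}
\newtheorem{remark}{Remark}
\newtheorem{lmm}{Lemma}[section]
\newenvironment{proof}[1][Proof]{\textbf{#1.} }{\hfill $\square$\medskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mE}{\mathbf{E}}
\newcommand{\mI}{\mathbf{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\dv}{\mathrm{div}}
\newcommand{\ra}{\mathrm{a}}
\newcommand{\sym}{\mathrm{sym}}
\newcommand{\aeff}{a^{\mathrm{eff}}}
\newcommand{\aef}[1]{a^{#1,\mathrm{eff}}}

\title{A short proof of higher order homogenization for random non-autonomous parabolic operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kleptsyna, Piatnitski and Popier described the fluctuations in the homogenization of a divergence form parabolic equation whose coefficients are periodic in space, stationary in time, and oscillate more slowly in time than under the diffusive scaling. We give a short proof of their theorem. A deterministic energy estimate shows that, up to an error of the order of the period, the solution is an explicit function of a single $d\times d$ matrix. The theorem then follows from the invariance principle for this matrix. The argument also covers coefficients driven by a diffusion process, in every dimension and for all such scalings.
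\end{abstract}

\section{Introduction}\label{s_intro}

This note concerns the behaviour, as $\eps\to0$, of the solution of the Cauchy problem
\begin{equation}\label{cauchy}
\partial_t u^\eps=\dv\Big[a\Big(\frac x\eps,\frac t{\eps^\alpha}\Big)\nabla u^\eps\Big]
\quad\hbox{in }\R^d\times(0,T],\qquad u^\eps(x,0)=\varphi(x).
\end{equation}
Throughout, $0<\alpha<2$, and the uniformly elliptic matrix $a(z,s)$ depends periodically on $z$ and is a stationary random function of $s$.

By \cite{ZKO,KP}, $u^\eps$ tends to the solution of a problem with a constant deterministic matrix,
\begin{equation}\label{hom}
\partial_t u^0=\dv(\aeff\nabla u^0),\qquad u^0(x,0)=\varphi(x).
\end{equation}
The difference $u^\eps-u^0$ was studied by Kleptsyna, Piatnitski and Popier, in \cite{KPP15} for $\alpha=2$ and in \cite{KPP} for $\alpha<2$. The main theorem of \cite{KPP} assumes that $a$ is smooth and mixing in time. It states that, once finitely many deterministic terms are removed, $\eps^{-\alpha/2}(u^\eps-u^0)$ converges in law to the solution of a heat equation with additive noise. Our aim is to give a simpler proof of this theorem.

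The proof in \cite{KPP} inserts a double sum of correctors into \eqref{cauchy} and distributes the remainder among several auxiliary Cauchy problems. The fluctuations of the mean flux appear there as a source term for the oscillating operator, so that a second homogenization is needed to find their effect. It is carried out by compactness, Aronson's bounds and oscillating test functions. The recent work \cite{KPP26} on nonlocal equations with $\alpha=2$ also treats the fluctuations as a source term.

Here the fluctuations are kept in the coefficients of the approximating equation. These coefficients depend on time only, so the equation is solved by the Fourier transform. We show that, for every realization of $a$,
$$
\widehat{u^\eps}(\zeta,t)=e^{-M^\eps(t)\zeta\cdot\zeta}\,\widehat\varphi(\zeta)+O(\eps)\quad\hbox{in }L^2(\R^d),
$$
where $M^\eps(t)$ is the time integral of the mean flux in one parabolic cell problem. Since $\eps\ll\eps^{\alpha/2}$, what remains is a limit theorem for the matrix $M^\eps$. The deterministic terms and the limit SPDE both come from expanding the exponential. No compactness argument, Schauder estimate or heat kernel bound is needed, and no homogenization result is assumed. The only result quoted beyond textbook material is the classical invariance principle for mixing processes, on which \cite{KPP} also relies. The proof yields convergence in $C([0,T];L^2(\R^d))$ and requires only $\varphi\in H^2(\R^d)$.

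Several ingredients have earlier sources. The correctors $\chi^j$, the functions $u^j$ and the explicit form of the limit are those of \cite{KPP15,KPP}. The parabolic cell problem is standard for $\alpha=2$. The idea of keeping it for $\alpha\ne2$, with the ratio of the scales as a parameter, and comparing it with the elliptic problem afterwards, was used by Geng and Shen \cite{GS} for coefficients periodic in time. An intermediate equation with a time dependent effective matrix appears, for nonlocal operators, in the work of Piatnitski and Zhizhina \cite{PZ}. The Fourier cut-off of Lemma \ref{l_cut} is the smoothing operator of Birman and Suslina \cite{BS}, and our last step is the delta method of statistics.

We also consider coefficients $a(z,s)=\ra(z,\xi_s)$ driven by a diffusion process $\xi$, which are not differentiable in time. For them the limit theorem is stated in \cite[Theorem 2]{KPP} when $\alpha\le1$ or $d=1$, the latter case being based on \cite{KPP22}. Our reduction to $M^\eps$ uses no regularity of $a$, and one application of It\^o's formula gives the result for all $d$ and all $\alpha<2$. The range $d\ge2$, $1<\alpha<2$ appears to be new.

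\medskip
The plan of the note is the following.
\begin{itemize}
\item Section \ref{s_smooth} contains the assumptions, the statement and the proof of the main theorem (Theorem \ref{t_1}).
\item Section \ref{s_diff} treats coefficients driven by a diffusion (Theorem \ref{t_2}). It is not needed for Theorem \ref{t_1}.
\end{itemize}

\section{The smooth case}\label{s_smooth}

Periodic functions are regarded as functions on $\T^d=\R^d/\mathbb Z^d$, and $\langle g\rangle=\int_{\T^d}g\,dz$. The symbol $\|\cdot\|$ denotes the norm of $L^2(\T^d)$ or $L^2(\R^d)$, and $M_\sym$ is the symmetric part of a matrix $M$. Repeated coordinate indices are summed. For a vector function $\chi$ we set $(\nabla\chi)^{im}=\partial_i\chi^m$, and the divergence of a matrix is taken column by column.

The data of \eqref{cauchy} are subject to two standing assumptions.
\begin{itemize}
\item[\bf a1.] The matrix $a$ is symmetric, and $\lambda\mI\le a(z,s)\le\lambda^{-1}\mI$ for a constant $\lambda>0$.
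\item[\bf a2.] $\varphi\in H^2(\R^d)$.
\end{itemize}
Condition {\bf (H)} consists of {\bf a1}, {\bf a2} and the following three assumptions of \cite{KPP}.
\begin{itemize}
\item[\bf h1.] The field $a(z,s)$, $z\in\T^d$, $s\in\R$, is stationary and ergodic in $s$.
\item[\bf h2.] Its realizations are smooth, and $\mE\|a\|^k_{C^N(\T^d\times[0,T])}<\infty$ for all $N,k\geq1$.
\item[\bf h3.] Its strong mixing coefficient satisfies $\int_0^\infty\gamma(r)^{1/2}\,dr<\infty$.
\end{itemize}
Here $\gamma(r)$ is the supremum of $|\mathbf P(F\cap G)-\mathbf P(F)\mathbf P(G)|$ over $F\in\mathcal F_{\le0}$ and $G\in\mathcal F_{\ge r}$, where $\mathcal F_{\le r}$ and $\mathcal F_{\ge r}$ are generated by $a(\cdot,s)$ with $s\le r$ and with $s\ge r$.

\subsection{Homogenized problem and correctors}

Let $0<\eps\le1$, and put
$$
\kappa=\eps^{2-\alpha},\qquad J=\Big\lfloor\frac{\alpha}{2(2-\alpha)}\Big\rfloor+1 .
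$$
Since $(J+1)(2-\alpha)>2-\alpha/2>1$, we have
\begin{equation}\label{kappa}
\kappa^{J+1}\le\eps .
\end{equation}
The correctors $\chi^0,\dots,\chi^J$ are the vector functions of zero mean on $\T^d$ that solve, for each $s$,
\begin{equation}\label{chi}
\dv\big(a(\mI+\nabla\chi^0)\big)=0,\qquad \dv(a\nabla\chi^j)=\partial_s\chi^{j-1}\quad(j\ge1).
\end{equation}
Their mean fluxes and the effective matrices are
\begin{equation}\label{Aj}
A^0(s)=\langle a(\mI+\nabla\chi^0)\rangle,\qquad A^j(s)=\langle a\nabla\chi^j\rangle\quad(j\ge1),\qquad \aef{j}=\mE A^j(s).
\end{equation}
The matrix in \eqref{hom} is $\aeff=\aef{0}$. By \eqref{chi}, $A^0=\langle(\mI+\nabla\chi^0)^*a(\mI+\nabla\chi^0)\rangle$. Hence $A^0$ and $\aeff$ are symmetric and bounded below by $\lambda\mI$.

\subsection{Main result for smooth mixing coefficients}

For $1\le j\le J$ define $u^j$ recursively by
\begin{equation}\label{uj}
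\partial_tu^j=\sum_{k=0}^{j}(\aef{k})^{im}\,\partial_i\partial_mu^{j-k},\qquad u^j(x,0)=0 .
\end{equation}
With $\Xi(s)=A^0(s)-\aeff$, let
\begin{equation}\label{Lambda}
\Lambda=\int_0^\infty\mE\big(\Xi(s)\otimes\Xi(0)+\Xi(0)\otimes\Xi(s)\big)\,ds .
\end{equation}

\begin{thm}\label{t_1}
Under Condition {\bf (H)}, as $\eps\to0$,
$$
U^\eps=\eps^{-\alpha/2}\Big(u^\eps-u^0-\sum_{j=1}^{J}\eps^{j(2-\alpha)}u^j\Big)
$$
converges in law in $C([0,T];L^2(\R^d))$, and hence in $L^2(\R^d\times(0,T))$. The limit is the unique solution of
\begin{equation}\label{spde}
dv^0=\dv(\aeff\nabla v^0)\,dt+(\Lambda^{1/2})^{ijkl}\,\partial_i\partial_ju^0\,dW^{kl}_t,\qquad v^0(x,0)=0,
\end{equation}
with $W$ a standard Brownian motion in $\R^{d^2}$.
\end{thm}

\begin{remark}\label{r_print}{\rm
This is \cite[Theorem 1]{KPP}, where $\varphi\in C_0^\infty(\R^d)$ and the convergence is in $L^2(\R^d\times(0,T))$. We have corrected two misprints, in both cases in agreement with \cite{KPP15}. In \cite{KPP} the integrand defining $\aeff$ is printed as $(\mI+a)\nabla\chi^0$, and \eqref{Lambda} carries a factor $\frac12$, although the proof there uses $\Lambda$ as the covariance in the invariance principle. To see that the factor must be dropped, take $d=1$ and $a=a(s)$. Then all correctors vanish and $\widehat{u^\eps}=\widehat{u^0}\exp\big(-\zeta^2\int_0^t\Xi(\tau/\eps^\alpha)\,d\tau\big)$. The last integral, divided by $\eps^{\alpha/2}$, is asymptotically normal with variance $2t\int_0^\infty\mE\,\Xi(s)\Xi(0)\,ds$.}
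\end{remark}

We use the invariance principle in the following form; see \cite[Theorem VIII.3.79 and Lemma VIII.3.102]{JS}, and \cite{OY} for sequences.
\begin{itemize}
\item[\bf (IP)] {\it Let $Z$ be a centred stationary process in $\R^m$ with continuous paths and $\mE|Z(0)|^4<\infty$, whose strong mixing coefficient satisfies the bound in {\bf h3}. Then $\int_0^\infty\mE\big(Z(s)\otimes Z(0)+Z(0)\otimes Z(s)\big)ds$ converges absolutely, and $\eps^{\alpha/2}\int_0^{t/\eps^\alpha}Z(s)\,ds$ converges in law in $C([0,T];\R^m)$ to a Brownian motion with this covariance matrix, which may be degenerate.}
\end{itemize}

The proof of Theorem \ref{t_1} has three parts. Lemma \ref{l_det} expresses $u^\eps$ through a matrix $M^\eps$. Lemma \ref{l_M} expresses $M^\eps$ through the stationary processes $A^j$. We then expand an exponential and apply {\bf (IP)}.

\subsection{Proof of Theorem \ref{t_1}}\label{s_proof}

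\subsubsection*{Auxiliary problems.}

We first check that the correctors are well defined. Let $H$ be the space of functions of zero mean in $H^1(\T^d)$, with the norm $\|\nabla\cdot\|$. By the Lax--Milgram lemma, $L(s)=-\dv(a(\cdot,s)\nabla):H\to H'$ has an inverse of norm at most $\lambda^{-1}$. We have
\begin{equation}\label{inverse}
\chi^0=L^{-1}\dv\,a,\qquad \chi^j=-L^{-1}\partial_s\chi^{j-1},\qquad \partial_s(L^{-1})=-L^{-1}(\partial_sL)L^{-1}.
\end{equation}
By induction, $\partial_s^k\chi^j(\cdot,s)\in H^d$ is a continuous, polynomially bounded function of the matrices $\partial_s^la(\cdot,s)\in C(\T^d)$, $l\le j+k$. It is therefore stationary, and its norm has finite moments of all orders by {\bf h2}. Derivatives can be computed from either side, so it is measurable with respect to both $\mathcal F_{\le s}$ and $\mathcal F_{\ge s}$. In particular, {\bf (IP)} applies to each process $A^j-\aef{j}$.

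The main auxiliary problem is the parabolic cell problem on $\T^d\times(0,T]$,
\begin{equation}\label{cell}
\eps^2\partial_tX=\dv\,P,\qquad P=a^\eps(\mI+\nabla X),\qquad X(z,0)=0,
\end{equation}
where $a^\eps(z,t)=a(z,t/\eps^\alpha)$. It has a unique weak solution $X=(X^1,\dots,X^d)$, with components in $C([0,T];L^2(\T^d))\cap L^2(0,T;H)$. Set
\begin{equation}\label{M}
M^\eps(t)=\int_0^t\langle P(\cdot,\tau)\rangle_\sym\,d\tau .
\end{equation}
Let $\cK$ be the closed convex cone of symmetric non-negative $d\times d$ matrices. For $M\in\cK$ let $S(M)$ be the Fourier multiplier with symbol $e^{-M\zeta\cdot\zeta}$. It is a contraction in each space $H^k(\R^d)$, and $u^0(\cdot,t)=S(t\aeff)\varphi$.

Finally, let $\Pi$ be the Fourier multiplier whose symbol is the indicator of the cube $D=(-\pi/\eps,\pi/\eps)^d$. By Plancherel's theorem,
\begin{equation}\label{Pi}
\|f-\Pi f\|\le\eps\|\nabla f\|,\qquad \eps\|\partial_m\Pi f\|\le\pi\|f\| .
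\end{equation}

\begin{lmm}\label{l_cut}
Let $g\in L^2(\T^d)$ and $f=\Pi f\in L^2(\R^d)$. Then $\|g(\cdot/\eps)f\|=\|g\|\,\|f\|$. If $\langle g\rangle=0$, then also
$$
\Big|\int_{\R^d}g\Big(\frac x\eps\Big)f\psi\,dx\Big|\le\eps\,\|g\|\,\|f\|\,\|\nabla\psi\|\qquad\hbox{for all }\psi\in H^1(\R^d).
$$
\end{lmm}
\begin{proof}
Write $g=\sum_{n\in\mathbb Z^d}g_ne^{2\pi\mathrm{i}n\cdot z}$. The Fourier transform of $e^{2\pi\mathrm{i}n\cdot x/\eps}f(x)$ vanishes outside $D+2\pi n/\eps$. These cubes are disjoint, and for $n\ne0$ they lie in $\{|\zeta|\ge\pi/\eps\}$. Both claims follow from Plancherel's theorem.
\end{proof}

\subsubsection*{Reduction to the matrix $M^\eps$.}

The next lemma is deterministic, and the dependence of $a$ on time is arbitrary.

\begin{lmm}\label{l_det}
Let $a$ be measurable and periodic in $z$, and assume {\bf a1} and {\bf a2}. Then, for all $t\in[0,T]$, we have $M^\eps(t)\in\cK$, $\|X(\cdot,t)\|\le C$ and
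\begin{equation}\label{det}
\|u^\eps(\cdot,t)-S(M^\eps(t))\varphi\|\le C\eps\|\varphi\|_{H^2},
\end{equation}
where $C$ depends only on $d$, $\lambda$ and $T$.
\end{lmm}
\begin{proof}
Fix a unit vector $\zeta\in\R^d$, and put $X_\zeta=X\cdot\zeta$ and $p=\zeta+\nabla X_\zeta$. Testing the equation $\eps^2\partial_tX_\zeta=\dv(a^\eps p)$ with $X_\zeta$ gives
$$
\frac{\eps^2}2\frac d{dt}\|X_\zeta\|^2+\langle a^\eps p\cdot p\rangle=\langle a^\eps p\cdot\zeta\rangle=\langle P\rangle\zeta\cdot\zeta .
$$
Since $X(\cdot,0)=0$, integration in time shows that $M^\eps(t)\in\cK$. Next, $2a^\eps p\cdot\zeta\le a^\eps p\cdot p+\lambda^{-1}$ and $\|p\|\geq\|\nabla X_\zeta\|$, so that
$$
\eps^2\frac d{dt}\|X_\zeta\|^2+\lambda\|\nabla X_\zeta\|^2\le\lambda^{-1}.
$$
The Poincar\'e inequality $\|X_\zeta\|\le\|\nabla X_\zeta\|$ and Gronwall's lemma give $\|X_\zeta\|\le\lambda^{-1}$, while integration gives $\int_0^T\|\nabla X_\zeta\|^2dt\le T\lambda^{-2}$. Thus
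\begin{equation}\label{Xbound}
\sup_{t\le T}\|X\|\le C,\qquad \int_0^T\|P\|^2\,dt\le C .
\end{equation}

Let $v(\cdot,t)=S(M^\eps(t))\Pi\varphi$. Then $v=\Pi v$, $\|v\|_{H^2}\le\|\varphi\|_{H^2}$ and $\partial_tv=\langle P\rangle^{im}\partial_i\partial_mv$. From now on $a^\eps$, $X$ and $P$ are evaluated at $z=x/\eps$, but their norms are still taken on $\T^d$. Put
$$
w=v+\eps X^m\partial_mv .
$$
By Lemma \ref{l_cut}, $w\in C([0,T];L^2(\R^d))\cap L^2(0,T;H^1(\R^d))$. We have
$$
a^\eps\nabla w=P\nabla v+\eps X^ma^\eps\nabla\partial_mv .
$$
By \eqref{cell}, the term $\eps^{-1}(\dv_zP)\cdot\nabla v$ in the divergence of this expression equals the term $\eps\,\partial_tX\cdot\nabla v$ in $\partial_tw$. Hence the distribution $F=\partial_tw-\dv(a^\eps\nabla w)$ is
$$
F=\big(\langle P\rangle-P\big)^{im}\partial_i\partial_mv+\eps X^m\partial_m\partial_tv-\eps\,\dv\big(X^ma^\eps\nabla\partial_mv\big).
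$$
The periodic factors in the first two terms have zero mean, and \eqref{Pi} gives $\eps\|\partial_m\partial_tv\|\le\pi\|\partial_tv\|\le C\|P\|\,\|\varphi\|_{H^2}$. We apply the second claim of Lemma \ref{l_cut} to these two terms and the first claim to the third term. As $\|X\|\le C$, this yields
$$
|(F,\psi)|\le C\eps\,(1+\|P\|)\,\|\varphi\|_{H^2}\|\nabla\psi\|,\qquad\psi\in H^1(\R^d).
$$
The difference $r=w-u^\eps$ solves $\partial_tr-\dv(a^\eps\nabla r)=F$ with $r(\cdot,0)=\Pi\varphi-\varphi$. Testing with $r$ and using Young's inequality, \eqref{Pi} and \eqref{Xbound}, we get
$$
\|r(\cdot,t)\|^2\le\|\Pi\varphi-\varphi\|^2+C\eps^2\|\varphi\|^2_{H^2}\int_0^T(1+\|P\|)^2d\tau\le C\eps^2\|\varphi\|_{H^2}^2 .
$$
Finally, $\|w-S(M^\eps)\varphi\|\le\|\Pi\varphi-\varphi\|+\eps\|X\|\,\|\nabla v\|\le C\eps\|\varphi\|_{H^2}$, and \eqref{det} follows.
\end{proof}

In what follows, constants may depend on $\alpha$, $\varphi$ and the law of $a$, but not on $\eps$.

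\begin{lmm}\label{l_M}
Under Condition {\bf (H)},
\begin{equation}\label{Mexp}
\mE\sup_{t\le T}\Big|M^\eps(t)-\sum_{j=0}^J\kappa^j\int_0^tA^j_\sym\Big(\frac\tau{\eps^\alpha}\Big)d\tau\Big|^2\le C\eps^2 .
\end{equation}
\end{lmm}
\begin{proof}
Let $Y(z,t)=\sum_{j=0}^J\kappa^j\chi^j(z,t/\eps^\alpha)$. By \eqref{chi} and \eqref{cell}, the difference $R=Y-X$ has zero mean and satisfies
$$
\eps^2\partial_tR=\dv(a^\eps\nabla R)+\kappa^{J+1}(\partial_s\chi^J)\Big(z,\frac t{\eps^\alpha}\Big),\qquad R(\cdot,0)=Y(\cdot,0).
$$
We test with $R$ and use the Poincar\'e and Young inequalities. By stationarity and \eqref{kappa},
$$
\lambda\,\mE\int_0^T\|\nabla R\|^2dt\le\eps^2\,\mE\|Y(\cdot,0)\|^2+\lambda^{-1}T\kappa^{2J+2}\,\mE\|\partial_s\chi^J(\cdot,0)\|^2\le C\eps^2 .
$$
The matrix to be estimated in \eqref{Mexp} equals $-\int_0^t\langle a^\eps\nabla R\rangle_\sym\,d\tau$, so the Cauchy--Schwarz inequality completes the proof.
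\end{proof}

\subsubsection*{Passage to the limit.}

We first identify the deterministic terms. For $\mu\in\mathbb C$ put $\bar a(\mu)=\sum_{j=0}^J\mu^j\aef{j}$, and expand
$$
h(\mu,\zeta,t)=e^{-t\,\bar a(\mu)\zeta\cdot\zeta}=\sum_{j\ge0}\mu^jh_j(\zeta,t),\qquad\zeta\in\R^d .
$$
Equating the coefficients of $\mu^j$, $j\le J$, in the relations $\partial_th=-(\bar a(\mu)\zeta\cdot\zeta)h$ and $h|_{t=0}=1$, we see that the functions $h_j\widehat\varphi$ solve the Fourier transforms of \eqref{hom} and \eqref{uj}. Hence $\widehat{u^j}=h_j\widehat\varphi$ for $0\le j\le J$. Since $\aeff\ge\lambda\mI$, there is $\mu_0>0$ such that $\mathrm{Re}\,\bar a(\mu)\zeta\cdot\zeta\ge0$ for all $\zeta$ and all $|\mu|\le\mu_0$. On this disc $|h|\le1$, so $|h_j|\le\mu_0^{-j}$ by Cauchy's inequalities. Let $\eps$ be so small that $\kappa\le\mu_0/2$. Then $N^\eps(t)=t\,\bar a(\kappa)_\sym$ belongs to $\cK$, and
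\begin{equation}\label{taylor}
\Big\|S(N^\eps(t))\varphi-\sum_{j=0}^J\kappa^ju^j(\cdot,t)\Big\|\le2\Big(\frac\kappa{\mu_0}\Big)^{J+1}\|\varphi\|\le C\eps .
\end{equation}

Now let $B^\eps=\eps^{-\alpha/2}(M^\eps-N^\eps)$. By \eqref{Mexp},
$$
B^\eps(t)=\sum_{j=0}^J\kappa^j\,\eps^{\alpha/2}\int_0^{t/\eps^\alpha}\big(A^j(s)-\aef{j}\big)_\sym\,ds+O(\eps^{1-\alpha/2}),
$$
the error being measured in $L^2(\Omega;C[0,T])$. By {\bf (IP)}, the term with $j=0$ converges in law to $\Lambda^{1/2}W$, and the other terms tend to zero in probability because $\kappa\to0$. As $N^\eps(t)\to t\aeff$ uniformly and $M^\eps=N^\eps+\eps^{\alpha/2}B^\eps$, we obtain
\begin{equation}\label{joint}
\big(B^\eps(t),M^\eps(t),N^\eps(t)\big)\longrightarrow\big(\Lambda^{1/2}W_t,\ t\aeff,\ t\aeff\big)
\end{equation}
in law in the space of continuous paths on $[0,T]$.

For a matrix $B$ and $M,N\in\cK$ define
$$
\Phi(B,M,N)=B^{ij}\int_0^1S\big(\theta M+(1-\theta)N\big)\,\partial_i\partial_j\varphi\,d\theta\ \in L^2(\R^d).
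$$
Differentiating the symbol in $\theta$ shows that $S(M)\varphi-S(N)\varphi=\Phi(M-N,M,N)$. Thus \eqref{det} and \eqref{taylor} give
$$
\sup_{t\le T}\big\|U^\eps(\cdot,t)-\Phi\big(B^\eps(t),M^\eps(t),N^\eps(t)\big)\big\|\le C\eps^{1-\alpha/2}\longrightarrow0 .
$$
The map $\Phi$ is continuous, by Plancherel's theorem and dominated convergence. It is therefore uniformly continuous on bounded sets, and acts continuously on continuous paths. By \eqref{joint}, $U^\eps$ converges in law in $C([0,T];L^2(\R^d))$ to
$$
v^0(\cdot,t)=\Phi(\Lambda^{1/2}W_t,t\aeff,t\aeff)=(\Lambda^{1/2})^{ijkl}\,W^{kl}_t\,\partial_i\partial_ju^0(\cdot,t).
$$
Each function $\partial_i\partial_ju^0$ satisfies the equation in \eqref{hom}, so $v^0$ solves \eqref{spde} by the product rule. The difference of two solutions of \eqref{spde} solves \eqref{hom} with zero initial data and therefore vanishes. Theorem \ref{t_1} is proved. \hfill$\square$

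\section{Diffusion case}\label{s_diff}

Let now $a(z,s)=\ra(z,\xi_s)$, where $\xi$ is a stationary solution in $\R^n$ of the equation $d\xi_s=b(\xi_s)\,ds+\sigma(\xi_s)\,d\beta_s$, driven by a standard Brownian motion $\beta$. Its generator is
$$
\cL=\tfrac12\mathrm{Tr}\big[q(y)D_y^2\big]+b(y)\cdot\nabla_y,\qquad q=\sigma\sigma^* .
$$
Condition {\bf (C)} consists of {\bf a1}, {\bf a2} and the following assumptions.
\begin{itemize}
\item[\bf c1.] The matrix $\ra$ and its derivatives of all orders are bounded on $\T^d\times\R^n$.
\item[\bf c2.] The matrix $q$ is uniformly positive definite.
\item[\bf c3.] The coefficients $\sigma$, $b$ and their derivatives of all orders are bounded.
\item[\bf c4.] For some $C_0>0$ and $p>-1$ we have $b(y)\cdot y/|y|\le-C_0|y|^p$ when $|y|$ is large.
\end{itemize}
These are the assumptions of \cite[Section 3]{KPP}, with {\bf c4} written as in \cite{KPP15}. The divisor $|y|$ is missing in \cite{KPP}; without it the invariant probability measure used there need not exist.

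\subsection{Known results and statement}

We quote two consequences of {\bf c2}--{\bf c4} from \cite[Proposition 1, Theorems 1 and 2]{PV}.
\begin{itemize}
\item The diffusion has a unique invariant law $\rho(y)\,dy$, all of whose moments are finite. The strong mixing coefficient of the stationary process decays faster than any power.
\item If $f$ is smooth and bounded and $\int f\rho\,dy=0$, then $\cL Q=f$ has a smooth solution such that $Q$ and $\nabla Q$ grow at most polynomially. It is unique up to a constant.
\end{itemize}
Following \cite{KPP}, we replace \eqref{chi} with
\begin{equation}\label{chi_d}
\dv_z\big(\ra(\mI+\nabla_z\chi^0)\big)=0,\qquad\dv_z(\ra\nabla_z\chi^j)=-\cL\chi^{j-1}\quad(1\le j\le J),
\end{equation}
where $\chi^j=\chi^j(z,y)$ has zero mean in $z$. Differentiating the inverse operator in $y$, as in \eqref{inverse}, we see that the maps $y\mapsto\chi^j(\cdot,y)\in H^d$ are bounded together with all their derivatives. Define $A^j(s)$, $\aef{j}$ and $u^j$ by \eqref{Aj} and \eqref{uj}, using the correctors $\chi^j(z,\xi_s)$. Let the matrix function $Q$ solve $\cL Q=\langle\ra(\mI+\nabla_z\chi^0)\rangle-\aeff$, and put
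\begin{equation}\label{Lambda_d}
\Lambda^{ijkl}=\int_{\R^n}q\,\nabla Q^{ij}\cdot\nabla Q^{kl}\,\rho\,dy .
\end{equation}

\begin{thm}\label{t_2}
Under Condition {\bf (C)}, for every $d\ge1$ and every $\alpha\in(0,2)$, the conclusion of Theorem \ref{t_1} holds with these $u^j$ and $\Lambda$.
\end{thm}

\subsection{Proof of Theorem \ref{t_2}}

Lemma \ref{l_det} applies as it stands. Each $A^j(s)$ is a bounded continuous function of $\xi_s$, so {\bf (IP)} applies to $A^j-\aef{j}$. By It\^o's formula,
$$
\int_0^s\Xi(\tau)\,d\tau=Q(\xi_s)-Q(\xi_0)-\int_0^s\nabla Q(\xi_\tau)\cdot\sigma(\xi_\tau)\,d\beta_\tau .
$$
The first two terms on the right are bounded in $L^2(\Omega)$. Dividing the covariance of each side by $s$ and letting $s\to\infty$, we find that \eqref{Lambda} and \eqref{Lambda_d} agree. The passage to the limit in Section \ref{s_proof} used only Lemma \ref{l_det}, {\bf (IP)} and \eqref{Mexp}. It thus remains to prove \eqref{Mexp}.

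To this end we multiply $X$ by the sum of the correctors instead of subtracting that sum. This is the usual pairing of a cell problem with its adjoint; compare \cite[Section 3]{KPP15}. Fix a unit vector $\zeta\in\R^d$, and put $X_\zeta=X\cdot\zeta$, $\chi^j_\zeta=\chi^j\cdot\zeta$ and $Y_\zeta=\sum_{j=0}^J\kappa^j\chi^j_\zeta$. By \eqref{chi_d},
\begin{equation}\label{adjoint}
\kappa\cL Y_\zeta=-\dv_z\big(\ra(\zeta+\nabla_zY_\zeta)\big)+\kappa^{J+1}\cL\chi^J_\zeta .
\end{equation}
Below, functions of $y$ are evaluated at $y=\xi_{t/\eps^\alpha}$, and $\beta^\eps_t=\eps^{\alpha/2}\beta_{t/\eps^\alpha}$ is a standard Brownian motion. Then $Y_\zeta$ is an It\^o process in $H$, while $X_\zeta$ is adapted and absolutely continuous in $H'$. The product rule therefore has no bracket term, and with \eqref{cell} it gives
\begin{align*}
\eps^2\,d\langle X_\zeta Y_\zeta\rangle={}&\Big[-\big\langle\ra(\zeta+\nabla_zX_\zeta)\cdot\nabla_zY_\zeta\big\rangle+\kappa\langle X_\zeta\,\cL Y_\zeta\rangle\Big]dt\\
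&+\eps^{2-\alpha/2}\langle X_\zeta\nabla_yY_\zeta\rangle\cdot\sigma\,d\beta^\eps_t .
\end{align*}
Insert \eqref{adjoint} and integrate by parts in $z$. Since $\ra$ is symmetric, the terms containing both gradients cancel, and the square bracket becomes
$$
\big\langle\ra\nabla_z(X_\zeta-Y_\zeta)\big\rangle\cdot\zeta+\kappa^{J+1}\langle X_\zeta\,\cL\chi^J_\zeta\rangle .
$$
The first term here is $\big(\langle P\rangle-\sum_{j}\kappa^jA^j(t/\eps^\alpha)\big)\zeta\cdot\zeta$. Hence the matrix $G^\eps(t)$ to be estimated in \eqref{Mexp} satisfies
$$
G^\eps(t)\zeta\cdot\zeta=\eps^2\langle X_\zeta Y_\zeta\rangle(t)-\kappa^{J+1}\!\int_0^t\!\langle X_\zeta\,\cL\chi^J_\zeta\rangle\,d\tau-\eps^{2-\alpha/2}\!\int_0^t\!\langle X_\zeta\nabla_yY_\zeta\rangle\cdot\sigma\,d\beta^\eps_\tau .
$$
The three averages on the right are bounded by a deterministic constant, because $\|X\|\le C$. The three prefactors are at most $\eps$, by \eqref{kappa} and since $\alpha<2$. Doob's inequality now gives $\mE\sup_{t\le T}|G^\eps(t)\zeta\cdot\zeta|^2\le C\eps^2$. As $G^\eps$ is symmetric, \eqref{Mexp} follows by polarization. Theorem \ref{t_2} is proved. \hfill$\square$

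\end{document}
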